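# The hot tail of heavy dark matter from fast bubble walls

Claude

*Autonomous unpublished manuscript*

## Abstract

**Scalar dark matter pair produced by fast bubble walls has been found, from its mean momentum, to be non-cold for masses of $10^8$–$10^9$ GeV. We derive its full momentum distribution, follow it through scatterings with the plasma, and bound the linear matter power spectrum from both sides, all analytically. The distribution has a $p^{-2}$ tail. This tail escapes kinetic equilibration, leaving a hot fraction which falls only as $m_{\rm DM}^{3/2}$, and it suppresses the power spectrum linearly, rather than quadratically, in the wavenumber. The signal thus extends up to two orders of magnitude below the known mass range. In Newtonian linear theory the power at $k=10\ {\rm Mpc}^{-1}$ drops by at least 3% for a $10^7$ GeV benchmark. It drops by at least 1% at $10^6$ GeV if the transition is short and the scalar driving it is a few times heavier than the reheating temperature.**

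## 1 Introduction

Small scale structure limits how fast dark matter (DM) can have moved in the early Universe. The limits are usually quoted for a thermal relic and transferred to other models by matching one velocity. A 5 keV relic has a mean velocity $v(t_{\rm eq})\approx5\times10^{-5}$ at matter-radiation equality, and future surveys aim at $10^{-5}$. Such matching is known to fail for heavy-tailed distributions [1].

In a first order phase transition (PT), light quanta hitting a fast wall can pair produce DM much heavier than the scale of the transition [2,3]. Baldes, Gouttenoire and Sala [4] showed that this DM can be non-cold. They estimated its mean momentum and required the momentum loss rate to stay below Hubble, which selects masses of $10^8$–$10^9$ GeV. They left the suppression of structure to be determined.

Azatov et al. [5] later obtained warm DM from operators of dimension five and six. They computed the initial spectra numerically, and treated scattering and free streaming through the mean energy. Ai et al. [6] fitted the yield from a tanh wall. To our knowledge, neither the distribution after scattering nor the power spectrum has been derived for this mechanism.

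We do so here for the renormalizable model of [4]. The mean momentum turns out to be a poor guide, because the fastest particles are numerous and also scatter the least. The main text gives the results and the appendices derive them.

## 2 Phase Transition

A real scalar $\phi$ gains a VEV $v_\phi$ through bubbles nucleated at temperature $T_n$. The released energy density is $c_{\rm vac}v_\phi^4$, which is $\alpha$ times the radiation density, so that $T_{\rm RH}=(1+\alpha)^{1/4}T_n$. The inverse duration of the PT is $\beta=\beta_HH$. In all numerical values we take $g_*=100$.

A wall with rest frame profile $\phi_w(z)$ and Lorentz factor $\gamma$ acts as a flux of quanta of energy $\omega$ [7]. It enters our calculation only through

$$
F(\omega)=\left|\int dz\,\frac{\phi_w'(z)}{v_\phi}\,e^{i\omega z/\gamma}\right|^2,\qquad \frac1\Omega\equiv\int_0^\infty\frac{d\omega}{\omega^2}\,[1-F(\omega)] .\tag{1}
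$$

We allow any monotonic profile, so $0\le F\le1$. If $\gamma$ varies, $F$ is averaged over the swept volume. For $\phi_w=\frac12v_\phi[1+\tanh(z/L_w)]$ one has $F=(\omega/\Omega)^2/\sinh^2(\omega/\Omega)$ and $\Omega=2\gamma/\pi L_w$.

Our benchmark is $c_{\rm vac}=10^{-2}$, $\alpha=1$, $\beta_H=10$. The run-away estimates of $\gamma$ and $L_w$ in [4] then give $\Omega=8.2\times10^{15}$ GeV at the collision radius $(8\pi)^{1/3}/\beta$, for any $v_\phi$. Averaging $1/\Omega\propto1/R$ over bubble radii, with weight $R^2e^{-\beta R}$ [8], gives $5.6\times10^{15}$ GeV. We use $\Omega=5\times10^{15}$ GeV.

As in [4], $\phi$ is massless and thermal outside the bubbles, there is no DM initially, and reheating is prompt. We take the last assumption to mean that energetic $\phi$ quanta, from collided walls or from recoils, are quickly absorbed by the bath. Slower absorption is possible [8] and would add a DM source which we do not include.

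## 3 Non-Adiabatic DM Spectrum

The DM is a real scalar $X$ of mass $m\equiv m_{\rm DM}\gg v_\phi,T_n$, with

$$
\mathcal L\supset-\tfrac12m^2X^2-\tfrac14\lambda\phi^2X^2 .\tag{2}
$$

At leading order in $\lambda$, its spectrum in the plasma frame is (App. A)

$$
\boxed{\;\frac{dn}{dp}=\frac{A}{p^2}\,\frac{2}{\zeta(2)}\int_0^1dx\,(1-x)\,F\!\left(\frac{p}{1-x}\right){\rm Li}_2\!\left(e^{-p_*/xp}\right)\;}\tag{3}
$$

where

$$
A=\frac{\lambda^2v_\phi^2T_n^2}{768\pi^2},\qquad p_*=\frac{m^2}{4T_n}.
$$

Hence $dn/dp\le A/p^2$, with equality approached for $p_*\ll p\ll\Omega$. Each e-fold of this range carries the energy density $A$, whatever the DM mass or the wall shape.

The total density satisfies

$$
1-\frac{2p_0}{\Omega}\le\frac{n}{n_0}\le1,\qquad n_0\equiv\frac{A}{p_0},\qquad p_0\equiv\frac{\pi^2}{8\zeta(3)}\frac{m^2}{T_n}.\tag{4}
$$

Here $n_0$ and $p_0$ are exactly the density and the mean momentum found in [4]. That mean was evaluated at zero transverse momentum, which removes the tail. For a tanh wall with $\Omega\gg p_0$ the full result is

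$$
\langle p\rangle=p_0\left[\ln(\Omega/p_0)-1.43\right].\tag{5}
$$

As a check, the logarithmic term of $n\langle p\rangle$ equals the pair production pressure quoted in [4], as energy conservation demands.

For $\Omega\ll p_*$ the same wall gives $\ln (n/n_0)\simeq-4\sqrt{2p_*/\Omega}$. This is slower than the exponential in $p_*/\Omega$ used in [3,5,6]. Production still shuts off around $p_*\sim\Omega$, which for our benchmark and $\lambda=1$ means $m\sim10^9$ GeV.

## 4 Surviving Hot DM

The DM loses momentum through $X+\phi\to X+\phi$. We keep the contact interaction, which dominates the loss [4], and take portal couplings to the Standard Model small enough to be ignored. From now on $p$ is the momentum redshifted back to reheating.

The optical depth of a particle of momentum $p$ is at most $p_e/p$, where

$$
p_e\equiv\frac{\lambda^2}{16\pi}\int dt\,\frac{a}{a_{\rm RH}}\int\frac{d^3q\,f_\phi}{(2\pi)^32q^0}\equiv\frac{\eta\,\lambda^2T_{\rm RH}^2}{384\pi H_{\rm RH}}=6.1\times10^{14}\ {\rm GeV}\times\eta\lambda^2 .\tag{6}
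$$

Suppose the DM spends a time $\Delta t$ among light $\phi$ quanta during the PT, after which $\phi$ is thermal with mass $\mu T_{\rm RH}$. Then (App. B.1)

$$
\eta\lesssim H\Delta t+0.73\,(1+1/\mu)\,K_0(\mu).\tag{7}
$$

We consider $\eta=1$, which covers $\mu=1$ and $H\Delta t=0.3$, and $\eta=0.2$, which covers $\mu=2.5$ and $H\Delta t=0.1$.

The kinetic equilibrium condition of [4] is, up to a numerical factor, $p_0>p_e$. We instead sum all numbers of scatterings. A particle produced with momentum $p$ ends up above $\bar p<p$ with probability (App. B.2)

$$
{\rm Prob}(p_{\rm final}>\bar p)\ \ge\ e^{-p_e/p}\left[1+\frac{p_e}{p}\left(1-\frac{\bar p}{p}\right)\right].\tag{8}
$$

This holds for every mass, and becomes an equality for $\bar p\gg m^2/T_{\rm RH}$. The envelope $dn/dp\le A/p^2$ also survives the scatterings (App. B.3).

Now take $p_0\ll p_e\ll\Omega$, deep in the region discarded in [4]. Integrating Eq. (8) against $p_0\,dp/p^2$ gives the final distribution,

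$$
\boxed{\;\frac{n(>p)}{n}=f_{\rm hot}\left[1-\frac{p}{p_e}\left(1-e^{-p_e/p}\right)\right],\qquad f_{\rm hot}=\frac{2p_0}{p_e}\;}\tag{9}
$$

A single species has split into a cooled bulk and a hot component with $p\sim p_e$. Both $p_e$ and $\Omega$ are set by the Planck mass, so lowering $m$ does not close the interval between them. At fixed couplings and relic abundance $T_n\propto m^{1/2}$, and therefore $f_{\rm hot}\propto m^{3/2}$.

## 5 Matter Power Spectrum

The velocity at equality is $u=\kappa p$, with $\kappa=a_{\rm RH}/(a_{\rm eq}m)$. Its normalized distribution is at most $v_0/u^2$, where $v_0\equiv\kappa A/n$. Using $mY_{\rm DM}=0.43$ eV, $T_\gamma^{\rm eq}=0.8$ eV and $g_{*s}(T_{\rm eq})=3.91$, the mass drops out:

$$
v_0=1.09\times10^{-4}\,\lambda^2\left(\frac{10^{-2}}{c_{\rm vac}}\right)^{1/2}\frac{\sqrt\alpha}{1+\alpha}.\tag{10}
$$

Define $y=a/a_{\rm eq}$, $ds=dy/(y\sqrt{1+y})$ and $K=\sqrt2\,k/k_{\rm eq}$, with $k_{\rm eq}=0.0104\ {\rm Mpc}^{-1}$. Subhorizon perturbations obey the Gilbert equation [9], which in the form of [10, Eq. (1.9)] reads

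$$
\delta(s)=s\,\chi(Ks)+\frac32\int_0^sds'\,y(s')\,(s-s')\,\chi\big(K(s-s')\big)\,\delta(s'),\qquad\chi(t)=\left\langle\frac{\sin ut}{ut}\right\rangle .\tag{11}
$$

Horizon entry acts as a velocity kick at $s=0$. We place it at $y_0=1.13\,k_{\rm eq}/k$, which reproduces the cold DM solution in the radiation era, $\delta\propto\ln(Ky/\sqrt3)+\gamma_E-\frac12$ [11]. Let $\mathcal T(k)$ be the ratio of $\delta$ to its cold value at the observation time $s=S$. At late times $S\simeq\ln(4/y_0)$. The power spectrum is multiplied by $\mathcal T^2$.

**Shape.** For all parameters (App. C.1),

$$
\boxed{\;1-\mathcal T(k)\le\frac\pi4\,v_0KS\simeq\frac{\pi v_0}{2\sqrt2}\,\frac{k}{k_{\rm eq}}\ln\frac{3.5\,k}{k_{\rm eq}}\;}\tag{12}
$$

The bound is saturated in the limit $p_0,p_e\ll p_k\ll\Omega$, where $p_k=1/(\kappa KS)$ is the momentum whose streaming length is $1/k$. In this regime the suppression is linear in $k$, up to the logarithm, and independent of the DM mass, the wall shape and the scattering rate.

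By contrast, a thermal relic obeys $1-\mathcal T\le\langle u^2\rangle K^2S^2/6$, so no choice of its mass reproduces this shape. If $p_0\ll p_e$, the linear rise ends at $p_k\sim p_e$. At larger $k$ one has $\chi\simeq1-f_{\rm hot}$, and the hot component slows the growth as massive neutrinos do [12].

**Guaranteed size.** At $k=10\ {\rm Mpc}^{-1}$, and without assuming any hierarchy among $p_0$, $p_e$ and $\Omega$, we find (App. C.2)

$$
\boxed{\;1-|\mathcal T|\ge0.89\left\{\frac{2p_0}{p_e}\left[1-\frac{p_s}{p_e}\ln\left(1+\frac{p_e}{p_s}\right)\right]\left[1-1.65\sqrt{\frac{p_0}{p_e+p_s}}\right]-\frac{2p_0}{\Omega}\right\}\;}\tag{13}
$$

where $p_s=2/(3.2\,\kappa K)$.

For our benchmark, with $m_7=m/10^7$ GeV and $n\simeq n_0$, the relic abundance fixes

$$
v_\phi=49.7\,\frac{m_7^{1/2}}{\lambda}\ {\rm GeV},\qquad T_{\rm RH}=0.157\,v_\phi,\qquad p_0=1.56\times10^{13}\,\lambda\, m_7^{3/2}\ {\rm GeV},\qquad p_s=\frac{8.44\,p_0}{\lambda^2}.\tag{14}
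$$

Table 1 evaluates Eq. (13). In all its rows $n$ is within 0.7% of $n_0$.

| $\lambda$ | $m$ [GeV] | $v_\phi$ [GeV] | $T_{\rm RH}$ [GeV] | $\eta=1$ | $\eta=0.2$ |
|---|---|---|---|---|---|
| 1 | $10^7$ | 50 | 7.8 | 3.2% | 6.6% |
| 1 | $3\times10^6$ | 27 | 4.3 | 1.0% | 3.7% |
| 1 | $10^6$ | 16 | 2.5 | 0.23% | 1.1% |
| 0.3 | $10^7$ | 166 | 26 | 1.1% | 1.2% |
| 0.3 | $10^6$ | 52 | 8.2 | 0.52% | 1.1% |

*Table 1: Lower bounds on the power suppression $1-\mathcal T^2$ at $k=10\ {\rm Mpc}^{-1}$.*

Every row violates the kinetic equilibrium condition of [4], which here reads $m>9.5\times10^7\lambda^{2/3}$ GeV. The rows with $\lambda=0.3$ have $v_0=5\times10^{-6}$, so velocity matching would call them cold even without scatterings. The bounds are conservative, since they use only the streaming before $y=0.03$.

For comparison, a thermal relic with $v(t_{\rm eq})=10^{-5}$ has $\langle u^2\rangle=1.3\times10^{-10}$ and loses at most 0.53% of its power at this $k$. Searches for such a relic rely on larger $k$, so this is a comparison of spectra and not a forecast.

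**Accuracy.** Equations (12) and (13) are rigorous consequences of Eq. (11), which is itself an approximation. It ignores baryons and treats horizon entry as sudden, leaving an $\mathcal O(1)$ uncertainty in $S\approx8$.

It also treats as non-relativistic the particles with $u\gtrsim y_0$, which supply much of the signal in Table 1. Equation (13) uses only that these stream out of the perturbation, which relativistic particles also do. We therefore expect the bound to change little in a relativistic calculation, but we have not proved this.

## 6 Gravitational Wave Signal

Bubble collisions give a spectrum peaked at $\tilde f=15\ \mu{\rm Hz}\times\beta_H\,g_*^{1/6}\,(T_{\rm RH}/{\rm TeV})$ [4]. This is $0.8$–$8\ \mu$Hz for Table 1. Eliminating the mass with Eq. (14), in the regime of Eq. (9), ties the two signals of our benchmark together:

$$
f_{\rm hot}\simeq0.05\,\frac{\lambda^2}{\eta}\left(\frac{\tilde f}{2.5\ \mu{\rm Hz}}\right)^3 .\tag{15}
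$$

## 7 Conclusion

We have replaced the mean momentum description of scalar DM from fast bubble walls by its distribution, both at production and after scattering. The lower end of the $10^8$–$10^9$ GeV window is not where the signal ends. Below it the DM becomes a mixture of cold and hot particles, with percent level effects on the power spectrum down to $10^6$–$10^7$ GeV, depending on $\eta$. The upper end is unchanged in order of magnitude.

The tail also gives the mechanism a signature distinct from thermal warm DM, a suppression linear in $k$ with the slope of Eq. (12). Limits on this scenario should therefore come from a dedicated fit to data, for which Eqs. (3) and (9) are the input.

## Appendix A: Initial DM Spectrum in the Plasma Frame

For $\gamma\gg1$ the wall depends only on $t-z$. It conserves transverse momentum and $q^-=q^0-q_z$, and supplies an energy $\omega$ with squared amplitude $\lambda^2v_\phi^2F(\omega)/\omega^2$.

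Let the incoming $\phi$ have momentum $q$. Let one $X$ carry a fraction $x$ of $q^-$ and relative transverse momentum $\ell$. Up to corrections of relative order $T_n/m$, the mass shell conditions give

$$
\omega=\frac{\ell^2+m^2}{2x(1-x)q^-},\qquad p=(1-x)\,\omega .\tag{A.1}
$$

The two-body phase space is $dx\,d^2\ell/[4(2\pi)^3x(1-x)q^-]$. With the flux factor $1/2q^-$ and a factor $1/2$ for identical particles,

$$
dP=\frac{\lambda^2v_\phi^2}{32\pi^2}\,\frac{x(1-x)\,dx\,d\ell^2}{(\ell^2+m^2)^2}\,F=\frac{\lambda^2v_\phi^2}{64\pi^2q^-}\,dx\,\frac{d\omega}{\omega^2}\,F .\tag{A.2}
$$

For $F=1$ the first form agrees with [4].

Set $w=q^-/2T_n$. The condition $\ell^2>0$ becomes $w>w_0\equiv p_*/[x(1-x)\omega]$. At fixed $q^-$ we have $d^2q_\perp=2\pi q^-dq^0$ with $q^0>q^-/2$, so the flux through the wall is

$$
\int\frac{d^3q}{(2\pi)^3}\frac{q^-}{q^0}f_\phi=\frac{T_n^3}{\pi^2}\int dw\,w\left[-\ln(1-e^{-w})\right].\tag{A.3}
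$$

The factor $w$ cancels against $1/q^-$ in Eq. (A.2), and the remaining integral over $w>w_0$ is ${\rm Li}_2(e^{-w_0})$. Counting both particles of the pair,

$$
dn=\frac{2A}{\zeta(2)}\,dx\,\frac{d\omega}{\omega^2}\,F(\omega)\,{\rm Li}_2(e^{-w_0}).\tag{A.4}
$$

Substituting $\omega=p/(1-x)$ gives Eq. (3).

For $F=1$ the integral is $A\zeta(3)/[3\zeta(2)p_*]=n_0$. Since ${\rm Li}_2\le\zeta(2)$, the form factor removes a density of at most $2A/\Omega$. This proves Eq. (4).

To obtain the mean for a tanh wall, split the $\omega$ integral between $p_*$ and $\Omega$ and use, for $\epsilon\to0$,

$$
\int_\epsilon^\infty\frac{dw}{w}\frac{{\rm Li}_2(e^{-w})}{\zeta(2)}\to-\ln\epsilon-\gamma_E+\frac{\zeta'(2)}{\zeta(2)},\qquad\int_\epsilon^\infty\frac{t\,dt}{\sinh^2t}\to-\ln\epsilon+1-\ln2 .
$$

Together with $\int_0^12(1-x)\ln[x(1-x)]\,dx=-2$, these give $\langle p\rangle/p_0=\ln(\Omega/p_*)-2.84$, which is Eq. (5).

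For $\Omega\ll p_*$, the integrand of Eq. (A.4) peaks at $x=1/2$ with exponent $-2\omega/\Omega-4p_*/\omega$. Its maximum is $-4\sqrt{2p_*/\Omega}$.

## Appendix B: Solution of the Boltzmann Equation

### B.1 The collision term

The contact amplitude is $\lambda$. The phase space is $dr/8\pi$, where $r$ is the fraction of momentum the ultrarelativistic $X$ retains. Its range is $m^2/\hat s<r<1$. We neglect momentum transfers of order $T$, and with them $m_\phi$ in the kinematic limits and Bose enhancement of the recoiling $\phi$. The rate is then

$$
\frac{d\Gamma}{dr}=\frac{a}{a_{\rm RH}}\frac{\lambda^2}{16\pi p}\int\frac{d^3q\,f_\phi}{(2\pi)^32q^0}\,\Theta\!\left(r-\frac{m^2}{\hat s}\right).\tag{B.1}
$$

Let $\tau\in[0,p_e]$ be the integral in Eq. (6) taken up to time $t$. For any test function $g$, the Boltzmann equation becomes

$$
\frac{d\langle g\rangle}{d\tau}=\langle\mathcal G_hg\rangle,\qquad(\mathcal G_hg)(p)=\frac1p\int_0^1dr\,h(r,p,\tau)\,[g(rp)-g(p)],\tag{B.2}
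$$

where $h\in[0,1]$ is the average of the step function over the targets.

The target integral in Eq. (6) equals $(m_\phi T/4\pi^2)\sum_jK_1(jm_\phi/T)/j\le T^2/24$. The PT itself thus contributes at most about $H\Delta t$ to $\eta$. Afterwards $a\propto1/T$ and $H\propto T^2$, which gives the contribution

$$
\frac{6}{\pi^2\mu}\sum_{j\ge1}\frac1{j^3}\int_{j\mu}^\infty dt\,tK_1(t)\le\frac{6\zeta(3)}{\pi^2\mu}(1+\mu)K_0(\mu).
$$

Here we integrated by parts and used $K_0\le K_1$. The two contributions add up to Eq. (7).

### B.2 Survival probability

For $h=1$, Eq. (B.2) is a fragmentation equation of the type studied by McGrady and Ziff [13]. The cooled bulk is the analogue of their "shattered" dust. Define

$$
W_\tau(p)=\Theta(p-\bar p)\,e^{-\tau/p}\left[1+\frac{\tau(p-\bar p)}{p^2}\right].\tag{B.3}
$$

For $p>\bar p$ one has $\int_0^pW_\tau\,dp'=(p-\bar p)e^{-\tau/p}$. Therefore

$$
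\mathcal G_1W_\tau=\frac{(p-\bar p)\,e^{-\tau/p}}{p^2}-\frac{W_\tau}{p}=\partial_\tau W_\tau .
$$

With $z=1/p<1/\bar p$,

$$
\partial_zW_\tau=-\tau z\,e^{-\tau z}\left[\tau(1-\bar pz)+2\bar p\right]\le0,
$$

so $W_\tau$ increases with $p$. The bracket in Eq. (B.2) is then non-positive, and $h\le1$ implies $\mathcal G_hW\ge\mathcal G_1W$. Along the true evolution,

$$
\frac{d}{d\tau}\langle W_{p_e-\tau}\rangle=\langle(\mathcal G_h-\mathcal G_1)W_{p_e-\tau}\rangle\ge0 .\tag{B.4}
$$

Integrating from $0$ to $p_e$, with $W_0=\Theta(p-\bar p)$, proves Eq. (8).

Since $0\le W\le1$, the right side of Eq. (B.4) is at most $1/\bar p$ times the target average of $m^2/\hat s$ at momentum $\bar p$. This average vanishes for $\bar p\gg m^2/T_{\rm RH}$, so Eq. (8) becomes an equality at fixed $\bar p/p_e$.

Finally, with $Z=p_e/\bar p$,

$$
\int_{\bar p}^\infty\frac{p_0\,dp}{p^2}\,W_{p_e}=\frac{p_0}{p_e}\int_0^Zdt\,e^{-t}\left(1+t-\frac{t^2}Z\right)=\frac{2p_0}{p_e}\left[1-\frac{1-e^{-Z}}Z\right],
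$$

which is Eq. (9).

### B.3 The envelope

Insert $dn/dp=A/p^2$ in the collision term. For a given target write $\hat s=m^2(1+\epsilon)$, where $\epsilon\propto p$. In units of $A/p^3$, the loss at momentum $p$ is $\epsilon/(1+\epsilon)$.

A particle can arrive from $p/r$ if $r>1-\epsilon$, so the gain is $\int_{\max(0,1-\epsilon)}^1r^2dr$. For $\epsilon\ge1$ the gain is $1/3$ and the loss is at least $1/2$. For $\epsilon<1$,

$$
{\rm loss}-{\rm gain}=\frac{\epsilon^3(2-\epsilon)}{3(1+\epsilon)}>0 .
$$

The equation is linear and preserves positivity. A spectrum which starts below $A/p^2$ therefore stays below it.

## Appendix C: Bounds on the Transfer Function

### C.1 The linear law

We iterate Eq. (11) into its Neumann series, as in [14]. The term of order $j$ is an integral over times $0<s_1<\dots<s_j<S$. These cut the evolution into $j+1$ free flights, with lengths $\Delta_i$ adding up to $S$.

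The integrand is the positive cold DM weight $\prod_{i=1}^{j+1}\Delta_i\prod_{i=1}^j\frac32y(s_i)$, multiplied by $\prod_i\chi(K\Delta_i)$. Dividing by the cold series gives

$$
\mathcal T=\mathbb E\prod_i\chi(K\Delta_i),\qquad\sum_i\Delta_i=S,\tag{C.1}
$$

where $\mathbb E$ is a probability average which does not depend on the velocity distribution. For $\chi=e^{-bt}$ this gives $\mathcal T=e^{-bKS}$, the analogue of the familiar exact Landau damping of a Lorentzian plasma.

Because $|\chi|\le1$, we have $1-\prod_i\chi_i\le\sum_i(1-\chi_i)$. The envelope implies

$$
1-\chi(t)\le\int_0^\infty\frac{v_0\,du}{u^2}\left(1-\frac{\sin ut}{ut}\right)=\frac\pi4\,v_0t .\tag{C.2}
$$

Summing over flights proves Eq. (12). The quadratic bound for a thermal relic follows in the same way from $1-\chi\le\langle u^2\rangle t^2/6$ and $\sum_i\Delta_i^2\le S^2$.

Now take $p_0,p_e\ll p_k\ll\Omega$ at fixed $K$ and $S$. The form factor removes a fraction of at most $2p_0/\Omega$, which is negligible compared with $v_0KS\simeq p_0/p_k$, so we may set $F=1$. The unscattered particles alone give $e^{-p_e/p}$ times Eq. (3), which tends to $A/p^2$ at every fixed $p/p_k$.

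By dominated convergence, Eq. (C.2) is then saturated for each flight, and also after taking $\mathbb E$. The cross terms in the product are $\mathcal O(p_0^2/p_k^2)$. Hence Eq. (12) is saturated.

### C.2 The guaranteed suppression

**The first flight is long.** Let $D(s')$ be the cold response at $S$ to a unit kick at $s'$. It decreases with $s'$, term by term in the series. The first flight ends in $ds_1$ with probability $\frac32y\,s_1\,ds_1\,D(s_1)/D(0)$. Since $ds\le dy/y$, it ends before $y_*$ with probability at most

$$
\frac32\int_{y_0}^{y_*}dy\,\ln\frac y{y_0}=\frac32\left[y_*\ln\frac{y_*}{y_0}-y_*+y_0\right].\tag{C.3}
$$

At $k=10\ {\rm Mpc}^{-1}$ we have $y_0=1.18\times10^{-3}$. For $y_*=0.03$, Eq. (C.3) is below $0.11$, and $s(y_*)\ge\ln(y_*/y_0)-y_*/2>3.2$. So $\Delta_1>3.2$ with probability at least $0.89$.

**An elementary inequality.** For all $t>0$,

$$
1-|\sin t|/t\ge e^{-2/t}.\tag{C.4}
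$$

For $t\le1.9$ this follows from $e^{-2/t}\le t^2/e^2\le t^2/6-t^4/120$. For $t\ge1.9$ it follows from $e^{-2/t}\le1-1/t$.

Bounding all later flights in Eq. (C.1) by one, we obtain

$$
1-|\mathcal T|\ge0.89\,\langle e^{-p_s/p}\rangle_{\rm final}.\tag{C.5}
$$

**The average.** The function $e^{-p_s/p}$ is a positive superposition of steps, so Eq. (8) applies to it. A particle produced at $p=1/z$ contributes at least

$$
e^{-p_ez}\left[e^{-p_sz}+p_ez\int_0^1dr\,e^{-p_sz/r}\right].
$$

First set $F=1$. Expanding the dilogarithm in Eq. (3) gives $dn/n_0=p_0\,dz\,\overline{e^{-\nu z}}$. Here $\nu=jp_*/x$, and the bar averages over $x$ and $j\ge1$ with weight $2(1-x)\,dx/[\zeta(2)j^2]$. With $Q=p_e+p_s$, the $z$ integral gives

$$
p_0\,\overline{\left[\frac1{\nu+Q}+\int_0^1\frac{p_e\,dr}{(\nu+p_e+p_s/r)^2}\right]}\ \ge\ \overline{\left(1+\frac\nu Q\right)^{-2}}\;\frac{2p_0}{p_e}\left[1-\frac{p_s}{p_e}\ln\left(1+\frac{p_e}{p_s}\right)\right].\tag{C.6}
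$$

The inequality holds because $\nu$ increases each linear factor in the denominators by at most a factor $1+\nu/Q$. The remaining expression is the value at $\nu=0$.

The function $[1-(1+t)^{-2}]/\sqrt t$ peaks where $t^2+3t=2$, with a value below $0.788$. Also $\overline{\sqrt\nu}=\frac83\sqrt{p_*}\,\zeta(3/2)/\zeta(2)$. Therefore

$$
\overline{(1+\nu/Q)^{-2}}\ge1-1.65\sqrt{p_0/Q}.
$$

By Eq. (4), restoring $F$ lowers the average by at most $2p_0/\Omega$. Normalizing to $n\le n_0$ can only raise it. Inserting the result in Eq. (C.5) proves Eq. (13).
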